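\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sys}{{\cal S}}
\newcommand{\env}{{\cal E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{\openone}

\begin{document}

\title{Absence of a Markovianity threshold for generic competing decoherence channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum system coupled to a finite environment and exposed to Markovian noise. For Ising couplings, the reduced dynamics is known to turn Markovian above a threshold in the noise rate. We prove that this behavior is exceptional. For a spin, whatever the Markovian channel and whatever the size and state of the environment, almost every Hamiltonian produces information backflow at all sufficiently large rates. We extend this result to systems of any finite dimension. We also show that the hierarchy of thresholds found in the Ising case is not universal, and obtain in closed form the one threshold that was known only numerically. Finally, we solve the zero-field box model of a noisy quantum dot with the full hyperfine coupling. Unpolarized nuclei give a finite threshold, whereas any polarization makes non-Markovianity reappear as the noise is increased.
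\end{abstract}
\maketitle

An open quantum system~\cite{BP} rarely has only one environment. An electron in a quantum dot (QD) interacts with nuclear spins, which store information for a long time, and with rapidly fluctuating fields, which do not~\cite{Hanson}. A superconducting qubit is likewise coupled both to long-lived defects and to a thermal bath~\cite{Gosling}. One may expect that a sufficiently strong memoryless channel will always prevail and make the evolution Markovian.

Apollaro {\it et al.}~\cite{Apollaro} tested this expectation with four measures of non-Markovianity~\cite{RHP,BLP,LPP,LFS}, for a noisy spin with Ising couplings to a spin bath. They found a threshold in the noise rate for each measure, ordered the four thresholds (one of them numerically), and raised the prospect of a model-independent hierarchy. Under depolarizing noise their thresholds are finite unless the bath is exactly unpolarized. From this exception they argued that a QD cannot be made Markovian.

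Sharp transitions also occur when the damping acts on the environment~\cite{Ma,Pang}. Noise added directly to a reduced map or to its generator is used to quantify non-Markovianity~\cite{Wolf,Hall,DeSantis}, and telegraph noise can induce memory effects~\cite{Kurt}. Without added noise, strong random-matrix couplings are known to give non-Markovian dynamics~\cite{Znidaric,Garrido}. Closest in spirit to our findings, Sengupta {\it et al.}~\cite{Sengupta} recently replaced the noise by static Gaussian disorder in the couplings. They found a threshold for Ising baths and none for a single bath spin with transverse exchange. To our knowledge, whether Markovian noise on the system produces a threshold for a general coupling has remained open.

Here we show that it generically does not. Before the noise erases the state of the system, a small part of the information leaks into the environment, and from there it keeps returning. This effect is only algebraically small in the noise rate, and it vanishes identically in the depolarized Ising model. We use it to rule out a universal ordering of the four thresholds and to reexamine the QD. All the results are analytical.

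We first recall the measures and fix what we mean by a threshold. Let $\Phi_t$ be the dynamical map of the system $\sys$, and $M_t$ its restriction to traceless Hermitian operators. The dynamics is Markovian in the RHP sense~\cite{RHP} if it is CP-divisible, i.e., if $\Phi_t=\Phi_{t,s}\Phi_s$ with $\Phi_{t,s}$ a quantum channel for all $t\ge s$. The measures ${\cal N}_{BLP}$, ${\cal N}_{LPP}$ and ${\cal N}_{LFS}$ add up the increases in time of three quantities. These are, respectively, the trace distance $\frac12\|M_t(\rho-\rho')\|_1$ for the best pair of states~\cite{BLP}, the volume $|\det M_t|$~\cite{LPP}, and the mutual information ${\cal I}_t$ with an ancilla that is initially maximally entangled with $\sys$~\cite{LFS}. For noise of rate $\gamma$ we set
\begin{equation}
\gamma^*_l=\inf\{\gamma_0\ge0:\ {\cal N}_l=0\ \text{for all}\ \gamma\ge\gamma_0\},
\end{equation}
so that $\gamma_l^*=\infty$ means that there is no threshold. Channels increase neither trace distances nor mutual information, and a linear contraction cannot increase volumes~\cite{reviews}. Hence, in any model,
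\begin{equation}\label{general}
\gamma^*_{RHP}\ge\gamma^*_{BLP}\ge\gamma^*_{LPP},\qquad \gamma^*_{RHP}\ge\gamma^*_{LFS}.
\end{equation}

Let $\sys$ and the memory-keeping environment $\env$ have finite dimensions $d\ge2$ and $n\ge2$. They start uncorrelated, with $\env$ in a state $\varrho$, and evolve as in Ref.~\cite{Apollaro} according to
\begin{equation}\label{ME}
\dot\rho_t={\cal L}\rho_t=({\cal A}+\gamma{\cal D})\rho_t,\qquad {\cal A}=-i[H,\cdot\,].
\end{equation}
Here ${\cal D}$ is a Lindblad generator~\cite{GKS} acting on $\sys$ alone. The Hamiltonian is arbitrary, and we write it as
\begin{equation}\label{H}
H=\sum_a\lambda_a\otimes B_a+\id\otimes H_\env ,
\end{equation}
with $\{\lambda_a\}$ an orthonormal basis of traceless Hermitian operators of $\sys$. Local fields on $\sys$ are included in the $B_a$. We call a property {\it generic} if it holds on an open dense set of Hamiltonians whose complement has Lebesgue measure zero.

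We call the noise {\it relaxing} if $e^{t{\cal D}}$ drives every state to the same state $\omega$. For a spin, a Kossakowski matrix $\Gamma\neq0$ damps the Bloch vector through the matrix $2(\tr\,\Gamma-{\rm Re}\,\Gamma)$. This is positive definite unless $\Gamma$ is real and of rank one. Every such channel is therefore relaxing except pure dephasing, which we treat in the first Appendix.

We now derive the reduced dynamics for relaxing noise and small $\eta=1/\gamma$. We use the standard expansion of adiabatic elimination~\cite{Azouit,Popkov,Burgarth}, but follow the fast subsystem, which is normally discarded. Below, $c$ and $C$ denote positive constants independent of $\gamma$ and $t$. Define $\iota Y=\omega\otimes Y$ and the projector $P=\iota\,\Tr_\sys$. Let $R$ equal $-{\cal D}^{-1}$ on $\ker P$, with $RP=0$.

By analytic perturbation theory~\cite{Kato}, the eigenvalues of ${\cal D}+\eta{\cal A}$ near zero have a total projector $P_\eta=P+O(\eta)$, analytic in $\eta$. The other eigenvalues stay inside a fixed contour in the left half-plane, so $e^{t{\cal L}}(1-P_\eta)=O(e^{-c\gamma t})$. Set
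\begin{equation}
{\cal K}=P_\eta\iota(\Tr_\sys P_\eta\iota)^{-1},\quad {\cal J}=\Tr_\sys P_\eta,\quad \Lambda=\Tr_\sys{\cal A}{\cal K}.
\end{equation}
These maps are analytic in $\eta$ and obey $P_\eta={\cal KJ}$, ${\cal LK}={\cal K}\Lambda$ and ${\cal JL}=\Lambda{\cal J}$. Thus $e^{t{\cal L}}P_\eta={\cal K}e^{t\Lambda}{\cal J}$. At $\eta=0$ we have $\Lambda_0=-i[h,\cdot\,]$, with $h=H_\env+\sum_a\Tr(\omega\lambda_a)B_a$. Multiplying the two intertwining relations by $R$ gives
\begin{equation}\label{rec}
\begin{aligned}
{\cal K}&=\iota+\eta R({\cal AK}-{\cal K}\Lambda),\\
{\cal J}(1-P)&=\eta({\cal JA}-\Lambda{\cal J})R.
\end{aligned}
\end{equation}

For traceless $X$ and $Y$, write $\Tr_\env{\cal K}Y=\eta^{k_U}U_\eta Y$ and ${\cal J}(X\otimes\varrho)=\eta^{k_V}V_\eta X$, where $U_\eta=U+O(\eta)$ and $V_\eta=V+O(\eta)$. The map $V$ writes information into $\env$, and $U$ reads it back. One iteration of Eqs.~\eqref{rec} gives $k_U=k_V=1$ and
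\begin{equation}\label{UV1}
\begin{aligned}
UY&=-i\sum_aR[\lambda_a,\omega]\,\Tr(B_aY),\\
VX&=-i\sum_a\Tr(\lambda_aRX)\,[B_a,\varrho].
\end{aligned}
\end{equation}
The first line vanishes if $\omega=\id/d$, and the second if $\varrho=\id/n$. In these cases we take $k_U=2$ and $k_V=2$, respectively, and iterate again. The terms containing $\Lambda$ drop out because the first order vanishes. What remains is $\Tr_\env R{\cal A}R{\cal A}\iota Y$ and $\Tr_\sys{\cal A}R{\cal A}R(X\otimes\varrho)$, that is
\begin{equation}\label{UV2}
\begin{aligned}
UY&=-\frac1d\sum_{a,b}R[\lambda_a,R\lambda_b]\,\Tr([B_a,B_b]Y),\\
VX&=-\frac1n\sum_{a,b}\Tr(\lambda_aR[\lambda_b,RX])\,[B_a,B_b].
\end{aligned}
\end{equation}
Since ${\cal J}$ and $e^{t\Lambda}$ preserve the trace, we obtain
\begin{equation}\label{split}
M_t=\eta^kU_\eta e^{t\Lambda}V_\eta+O(e^{-c\gamma t}),\qquad k=k_U+k_V.
\end{equation}
The map $e^{t\Lambda_0}$ is an isometry, so $\|e^{t\Lambda}-e^{t\Lambda_0}\|\le e^{C\eta t}-1$. For any $\theta\le1$ and all $1\le t\le\theta\gamma$, it follows that
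\begin{equation}\label{tail}
\gamma^kM_t=F_t+O(\theta+\eta),\qquad F_t=Ue^{t\Lambda_0}V.
\end{equation}

The tail $F_t$ is almost periodic. Suppose that $f(t)=\|F_tX\|_1$ is not constant for some $X$. Then $f$ rises by a fixed amount within every time interval of some fixed length. For small $\theta$ and $\eta$, these rises survive the error in Eq.~\eqref{tail}. As $X$ is proportional to a difference of states, the trace distance undergoes at least $c\gamma$ revivals, each of size at least $c\gamma^{-k}$.

The same reasoning applies to ${\cal I}_t$ when $\omega$ is invertible. The state of system and ancilla is $[\Phi_t(\id/d)\otimes\id+\sum_aM_t\lambda_a\otimes\lambda_a^T]/d$, and $\Phi_t(\id/d)=\omega+O(\eta)$ in the above time window. Expanding to second order its relative entropy to the product of its marginals, we find
\begin{equation}\label{q}
2d\,\gamma^{2k}{\cal I}_t=q(t)+O(\theta+\eta),\quad q(t)=\sum_a\|F_t\lambda_a\|_\omega^2 ,
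\end{equation}
with the Euclidean norm $\|Z\|^2_\omega=\int_0^\infty\Tr[Z(\omega+s)^{-1}Z(\omega+s)^{-1}]\,ds$. A non-constant $q$ thus gives at least $c\gamma$ revivals of size at least $c\gamma^{-2k}$.

In the first Appendix we prove that $f$ and $q$ are generically non-constant in the cases listed below. This yields our main result.

{\bf (I)} {\it Fix $d$, $n$, the state $\varrho$ and any relaxing noise. For generic $H$ there is $c>0$ such that, for all sufficiently large $\gamma$,}
\begin{equation}\label{main}
\begin{aligned}
{\cal N}_{BLP}&\ge c\,\gamma^{1-k}&&\text{if }\varrho\ne\id/n\text{ or }d=2,\\
{\cal N}_{LFS}&\ge c\,\gamma^{1-2k}&&\text{if }\omega\text{ is invertible}.
\end{aligned}
\end{equation}
{\it Here $k=2$, $3$ or $4$ when none, one or both of $\omega$ and $\varrho$ are maximally mixed. In either case $\gamma^*_{RHP}=\infty$. For a spin, $\gamma^*_{RHP}=\gamma^*_{BLP}=\infty$ holds generically for every $n$, every $\varrho$ and every nonzero Kossakowski matrix.}

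Physical Hamiltonians need not be generic, so a test for a given $H$ is useful. From now on we take a spin under depolarizing noise, ${\cal D}=P-1$ with $\omega=\id/2$, and write $H=\sum_a\sigma_a\otimes b_a+\id\otimes H_\env$ in terms of Pauli matrices. The operator $({\cal L}+\gamma)(1-P_\eta)=(\gamma P+{\cal A})(1-P_\eta)$ stays bounded as $\eta\to0$. For $\varrho\neq\id/n$, Eq.~\eqref{split} therefore sharpens to
\begin{equation}\label{dep}
M_t=e^{-\gamma t}W_t+\eta^3U_\eta e^{t\Lambda}V_\eta ,
\end{equation}
with $W_0=1+O(\eta)$ and $\|W_t\|,\|\dot W_t\|\le Ce^{Ct}$. Equations~\eqref{UV1} and \eqref{UV2} give the action of $F_0$ on Bloch vectors,
\begin{equation}\label{F0}
(F_0)_{ij}=-2\sum_{a,b}\epsilon_{abi}\,\Tr\big(\varrho\,[[b_a,b_b],b_j]\big).
\end{equation}
The Jacobi identity implies $\tr F_0=0$. Moreover, for fixed $s>0$,
\begin{equation}\label{cross}
\gamma^3M_t\to s+F_0\quad\text{at}\quad t=\eta\ln(\gamma^3/s),
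\end{equation}
where a smaller $s$ means a later time.

If $F_0+F_0^T\ne0$, tracelessness provides a unit vector with $\bm r\cdot F_0\bm r=-a<0$. Then $|(s+F_0)\bm r|^2=s^2-2as+|F_0\bm r|^2$ is larger at $s=a/2$ than at $s=a$, which is a revival. If $F_0\neq0$ is antisymmetric, its eigenvalues are $0$ and $\pm ia$ with $a>0$. The intermediate map from $s=a/2$ to $s=a/4$ then has limiting singular values $s_1=s_2=\sqrt{17/20}$ and $s_3=1/2$. They violate the condition $s_1+s_2\le1+s_3$, which every qubit channel obeys~\cite{FA}. We have thus shown the following.

{\bf (II)} {\it If the matrix in Eq.~\eqref{F0} is nonzero, the dynamics is not CP-divisible for any sufficiently large $\gamma$. If its symmetric part is nonzero, ${\cal N}_{BLP}>0$ as well.}

Let us turn to the hierarchy. In addition to Eq.~\eqref{general}, Ref.~\cite{Apollaro} found numerically that $\gamma^*_{LPP}\ge\gamma^*_{LFS}$. We can prove this for every dephasing coupling $H=\sigma_z\otimes b+\id\otimes H_\env$. In this case the population difference decays as $x=e^{-\gamma t}$ and the coherence as $xg$, where $g=|\Tr[e^{-i(H_\env+b)t}\varrho\, e^{i(H_\env-b)t}]|\le1$. The state of system and ancilla has maximally mixed marginals, and eigenvalues $(1+x\pm2xg)/4$ and, twice, $(1-x)/4$. With $\alpha_\pm=\ln[1+2x(1\pm g)/(1-x)]$, one finds $\partial_x{\cal I}>0$ and
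\begin{equation}
0\le\frac{\partial_g{\cal I}}{x\,\partial_x{\cal I}}=\frac{2(\alpha_+-\alpha_-)}{\alpha_++\alpha_-+2g(\alpha_+-\alpha_-)}\le\frac{2g}{1+2g^2}.
\end{equation}
The last step is equivalent to $(1-g)\alpha_+\le(1+g)\alpha_-$, which follows from the concavity of the logarithm. Hence $\dot{\cal I}>0$ requires $\gamma<2g\dot g/(1+2g^2)$. The bound is saturated as $x\to0$. By almost periodicity, any values of $g^2$ and its derivative are approached again at arbitrarily late times. Therefore
\begin{equation}\label{LFS}
\gamma^*_{LFS}=\frac12\sup_t\frac{d}{dt}\ln(1+2g^2).
\end{equation}
Since $g\le1$, the condition $\dot{\cal I}>0$ also implies $3\gamma<2\dot g/g$, so that $\det M_t=x^3g^2$ is increasing. This proves the ordering of the two thresholds and the nesting of their time windows. For one bath spin of polarization $z$, with $g^2=1-(1-z^2)\sin^2Jt$, Eq.~\eqref{LFS} gives
\begin{equation}
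\gamma^*_{LFS}=\frac{J(1-z^2)}{\sqrt{3+6z^2}}.
\end{equation}
The numerical value $0.6J$ reported at $z=0$~\cite{Apollaro} is thus $J/\sqrt3$.

Beyond dephasing couplings this ordering fails. In the third Appendix we show that $\gamma^*_{LPP}$ is finite near isotropic exchange. Together with (I), this gives a robust counterexample.

{\bf (III)} {\it For $d=n=2$, depolarizing noise and any $\varrho\ne\id/2$, there is a nonempty open set of Hamiltonians on which $\gamma^*_{LPP}<\infty$ and $\gamma^*_{LFS}=\infty$.}

We finally apply these findings to a QD, retaining the full hyperfine interaction $\sum_{m=1}^NJ_m\bm\sigma\cdot\bm I_m$. Equation~\eqref{F0} becomes
\begin{equation}
F_0\,\bm r=4\,\bm r\times\sum_mJ_m^3\langle\bm I_m\rangle .
\end{equation}
Zeeman terms and interactions among the nuclei do not enter this expression. By (II), $\gamma^*_{RHP}=\infty$ whenever $\sum_mJ_m^3\langle\bm I_m\rangle\ne0$, for any couplings and any finite magnetic field.

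A sharper statement holds for the zero-field box model $H=J\bm\sigma\cdot\bm I$, where $J>0$ and $\bm I$ is the total spin of $N$ spin-$\frac12$ nuclei. We take the nuclei to be uncorrelated, each with polarization $z$. The second Appendix solves this model exactly and establishes the following.

{\bf (IV)} {\it For every $N$ and $0<\delta<1$ there is a rate $\gamma_1$, independent of $z$, such that for $\gamma\ge\gamma_1$ the dynamics is}
\begin{equation}\label{window}
\begin{aligned}
&\text{CP-divisible if}&&|z|\gamma\le2J(1-\delta),\\
&\text{not CP-divisible if}&&|z|\gamma\ge2J(1+\delta).
\end{aligned}
\end{equation}

At $\gamma=0$ the Bloch vector shrinks and then recurs, and this revival persists for small $\gamma$. For small $z\neq0$, increasing the noise therefore makes the dot first Markovian and then non-Markovian again. As $z\to0$, the second transition occurs at $\gamma\simeq2J/|z|$ for every $N$.

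The Ising approximation gives instead $\gamma^*_{RHP}=NJ(1-z^2)/|z|$~\cite{Apollaro}, which is infinite only at $z=0$. In the isotropic model, $z=0$ is the only point where the threshold is finite. There is no contradiction, because the Ising approximation takes the field to infinity before the noise rate. Its finite thresholds, however, do not survive at any finite field.

In summary, we have shown that, within the master equation~\eqref{ME}, strong Markovian noise generically fails to make the dynamics Markovian. The surviving revivals are small, but they decrease only as a power of the noise rate. The ordering of the volume and mutual-information thresholds holds for all dephasing couplings under depolarizing noise, and fails on an open set of other couplings. Our large-$\gamma$ statements do not give explicit values for the rates at which they set in, and we do not claim that the exponents in Eq.~\eqref{main} are optimal. We also leave open the unpolarized dot at finite field, and the BLP measure for $d\ge3$ with $\varrho=\id/n$.

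\section*{Appendix: generic Hamiltonians}

Here we complete the proof of (I), using $(B_a,h)$ as linear coordinates for $H$. Non-constancy of $f$ or $q$ is an open condition, so it suffices to prove it for almost every $H$. We repeatedly use the fact that, for Hermitian $A$, $[A,[A,B]]=0$ implies $[A,B]=0$.

We first check that the coefficients in Eqs.~\eqref{UV2}, antisymmetrized in $a$ and $b$, do not all vanish. For traceless $X$ one has $\sum_a[\lambda_a,[\lambda_a,X]]=2dX$, and hence
\begin{equation}\label{casimir}
\begin{aligned}
\sum_{a,b}\Tr([\lambda_b,\lambda_a][\lambda_a,R\lambda_b])&=2d\,\tr R,\\
\sum_{a,b}\Tr(\lambda_aR[\lambda_b,[\lambda_b,\lambda_a]])&=2d\,\tr R.
\end{aligned}
\end{equation}
The trace of $R$ on traceless operators of $\sys$ is positive, because its eigenvalues have positive real parts. Both sums are contractions with the antisymmetric array $[\lambda_b,\lambda_a]$, and $R$ is invertible on traceless operators. The claim follows.

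Consider now $q(t)$, defined with any Euclidean norm. The difference $q(\pi/4)-q(0)$ is real analytic in $H$, so it is nonzero almost everywhere if it is nonzero for one $H$. Let $\tau_{1,2,3}$ be Pauli matrices on the span of two eigenvectors of $\varrho$, extended by zero, with $\tau_3$ diagonal. If $\varrho\ne\id/n$, choose eigenvectors with different eigenvalues. Take the coupling $\lambda\otimes\tau_1+\lambda'\otimes\tau_3$ and $h=\tau_1$, noting that Eqs.~\eqref{UV1} and \eqref{UV2} do not require orthonormality.

In all cases $VX$ is then proportional to $\tau_2$, which evolves into $\tau_2\cos2t+\tau_3\sin2t$. Hence $F_t=\tilde F\sin2t$ if $\omega\ne\id/d$, and $F_t=\tilde F\cos2t$ if $\omega=\id/d$. The rank-one map $\tilde F$ is the product of a factor from $U$ and one from $V$. Each factor is a nonzero polynomial in $(\lambda,\lambda')$, by inspection for Eqs.~\eqref{UV1} and by Eq.~\eqref{casimir} for Eqs.~\eqref{UV2}. So $\tilde F\ne0$ for some choice, and then $q(\pi/4)\neq q(0)$.

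This proves the LFS bound. It also proves the BLP bound for $d=2$, where the trace norm of traceless Hermitian operators is Euclidean.

For general $d$ the trace norm is not analytic, and we argue differently. Let $\varrho\ne\id/n$, choose $X$ with $RX=\lambda_1$, and define
\begin{equation}
Y=VX=-i[B_1,\varrho],\quad Y'=-i[h,Y],\quad Z=UY,
\end{equation}
together with $G={\rm sgn}\,Z$. Both $Y$ and $Y'$ are nonzero almost everywhere. We have $\Tr(GF_tX)\le f(t)$ for all real $t$, with equality at $t=0$. If $f$ is constant, the derivative of the left side at $t=0$,
\begin{equation}
\chi=\Tr(G\,UY'),
\end{equation}
must therefore vanish. We show that $\chi\ne0$ almost everywhere, by varying $H$ in directions that leave $Z$ unchanged.

If $\omega\ne\id/d$, choose $\lambda_1\propto\omega-\id/d$ and set $u_a=-iR[\lambda_a,\omega]$. Then $u_1=0$, while some other $u_a$ is nonzero. Hence $Z=\sum_{a\ge2}u_a\Tr(B_aY)$ is nonzero almost everywhere. Shift $B_a\to B_a+s_aY'$ for $a\ge2$. Since $\Tr(YY')=0$, this preserves $Y$, $Y'$, $Z$ and $G$. It adds $\Tr(Y'^2)\sum_as_a\Tr(Gu_a)$ to $\chi$. Some $\Tr(Gu_a)$ is nonzero, because $\Tr(GZ)=\|Z\|_1>0$. Thus $\chi$ vanishes only on a hyperplane of shifts, and Fubini's theorem gives the claim.

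If $\omega=\id/d$, Eq.~\eqref{UV2} takes the form
\begin{equation}
\begin{aligned}
UY&=\sum_{a,b}C_{ab}\,\Omega_Y(B_a,B_b),\\
\Omega_Y(B,B')&=i\Tr([B,B']Y),
\end{aligned}
\end{equation}
with Hermitian operators $C_{ab}=-C_{ba}$. By Eq.~\eqref{casimir} we can label the basis so that $C_{12}\ne0$. When $B_a=0$ for $a\ge3$, we have $Z=2iC_{12}\Tr(B_2[Y,B_1])$, and $[Y,B_1]\neq0$ whenever $Y\ne0$. The polynomial $Z$ is therefore nonzero almost everywhere.

Now vary $h$ freely and shift $B_a\to B_a+s_aY$ for $a\ge2$. Since $\Omega_Y(Y,\cdot)=0$, this preserves $Y$, $Z$ and $G$. Introduce the real antisymmetric matrix $Q_{ab}=\Tr(GC_{ab})$ and the operators $D_a=\sum_bQ_{ab}B_b$, evaluated before the shift. The shift adds to $\chi$ the term
\begin{equation}
2\sum_{a\ge2}s_a\Omega_{Y'}(Y,D_a)=2\sum_{a\ge2}s_a\Tr\big(h[Y,[Y,D_a]]\big).
\end{equation}
Suppose that this vanishes for all $s_a$ and $h$, so that $[Y,D_a]=0$ for $a\ge2$. With $\Omega_{ab}=\Omega_Y(B_a,B_b)$, we then have $(Q\Omega)_{ab}=i\Tr(B_b[Y,D_a])=0$ for $a\ge2$. The antisymmetric matrix $Q\Omega Q$ has at most one nonzero row, and so it vanishes. Hence $Q\Omega$ is nilpotent, which contradicts $\tr(Q\Omega)=-\|Z\|_1\ne0$. It follows that $\chi$ is a nonzero polynomial in $(s_a,h)$, and Fubini's theorem again applies. This proves Eq.~\eqref{main}.

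There remains a spin under pure dephasing, ${\cal D}=P-1$, where $P$ now removes the coherences in the $\sigma_z$ basis. Equations~\eqref{rec} hold with $\Tr_\sys$ replaced by $P$, $\iota$ by the inclusion, and $R=1-P$. The generator $\Lambda_0=P{\cal A}P$ evolves each of the two diagonal blocks unitarily. Put $Y=P{\cal A}(\sigma_y\otimes\varrho)$, define $a$ by $\Tr_\env Y=a\sigma_z$, and let
\begin{equation}
Z_t=\Tr_\env\big[R{\cal A}\,e^{t\Lambda_0}(Y-a\sigma_z\otimes\varrho)\big].
\end{equation}
For $H=\sigma_x\otimes\tau_1+\id\otimes\tau_3$ one finds $Z_t=-4w\sigma_y\cos2t$. Here $w$ is the weight of $\varrho$ on the two chosen eigenvectors, which we take to be positive. By analyticity, $\|Z_t\|_1^2$ is generically non-constant. By almost periodicity, there are then times $0<t_1<t_2$ with $\|Z_{t_1}\|_1<\|Z_{t_2}\|_1$.

The $\sigma_z$ components of $M_{t_1}\sigma_y$ and $M_{t_1}\sigma_z$ are $a\eta+O(\eta^2)$ and $1+O(\eta)$. We can thus choose $X=\sigma_y-[a\eta+O(\eta^2)]\sigma_z$ so that $M_{t_1}X$ has no $\sigma_z$ component. At both times, the transverse part of $M_tX$ is $\eta^2Z_t+O(\eta^3)$. Hence $\|M_{t_2}X\|_1>\|M_{t_1}X\|_1$ for all large $\gamma$, which completes the proof of (I).

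\section*{Appendix: solution of the box model}

We set $2J=1$ and take $z\ge0$ without loss of generality. As usual for homogeneous couplings~\cite{BBP}, we work in the conserved sectors of total nuclear spin $j$, with projectors $\Pi_j$. Define
\begin{equation}
{\sf T}_{ab}=\bm I^2\delta_{ab}-\tfrac12\{I_a,I_b\},\quad\bm C=\bm I\times\bm\sigma,\quad \bm K={\sf T}\bm\sigma .
\end{equation}
The spin algebra gives $i[H,\bm\sigma]=-2i[H,\bm I]=\bm C$ and $i[H,\bm C]=\bm I-\bm K$. From $H^2=\bm I^2/4-H/2$ we get $\{H,\bm C\}=-\bm C/2$. Since $\bm K=\bm I^2\bm\sigma-\{\bm I,H\}$, this yields $i[H,\bm K]=(\bm I^2-\frac14)\bm C$. The expectation values in sector $j$ therefore obey the closed system
\begin{equation}
\begin{aligned}
\dot{\bm\sigma}&=\bm C-\gamma\bm\sigma,&\dot{\bm I}&=-\bm C/2,\\
\dot{\bm C}&=\bm I-\bm K-\gamma\bm C,\quad&\dot{\bm K}&=\kappa_j\bm C-\gamma\bm K,
\end{aligned}
\end{equation}
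with $\kappa_j=j(j+1)-\frac14$. By axial symmetry, $\Tr(\varrho\Pi_j\bm I)=\pi_j\bm e_z$ and $\Tr(\varrho\Pi_j{\sf T})=T_j={\rm diag}(T_j^\perp,T_j^\perp,T_j^\parallel)$. A Laplace transform gives the Bloch vector
\begin{equation}\label{exact}
\bm r_t=x\,\bm r_0+\sum_{j>0}\big[v_jT_j\bm r_0+\pi_j(\dot u_j\,\bm e_z\times\bm r_0+u_j\bm e_z)\big].
\end{equation}
Here $x=e^{-\gamma t}$, and $u_j(t)$ and $v_j(t)$ have transforms $1/\Delta_j$ and $-p/[(p+\gamma)\Delta_j]$, where
\begin{equation}
\Delta_j(p)=p(p+\gamma)^2+\kappa_jp+(p+\gamma)/2 .
\end{equation}

Let $m_\alpha=x+\sum_jv_jT_j^\alpha$ for $\alpha=\perp,\parallel$, and $\mu=\sum_j\pi_ju_j$. The longitudinal and transverse relaxation rates are
\begin{equation}
\Gamma_\parallel=-\frac{\dot m_\parallel}{m_\parallel},\qquad
\Gamma_\perp=-\frac{m_\perp\dot m_\perp+\dot\mu\ddot\mu}{m_\perp^2+\dot\mu^2}.
\end{equation}
An invertible phase-covariant evolution is CP-divisible if and only if its gain, loss and dephasing rates are nonnegative~\cite{Hall,Filippov}. In our notation, these conditions read
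\begin{equation}\label{CP}
\Gamma_\parallel\ge|\dot\mu+\Gamma_\parallel\mu|,\qquad2\Gamma_\perp\ge\Gamma_\parallel .
\end{equation}

For small $\eta$, the cubic $\Delta_j$ has a real root $p_j=-\frac\eta2[1+O(\eta^2)]$, at which $\Delta_j'=\gamma^2+O(1)$. Up to time-independent factors $1+O(\eta^2)$, this root contributes
\begin{equation}\label{slow}
(u_j,\dot u_j,v_j)_{\rm slow}=(\eta^2,-\eta^3/2,\eta^4/2)\,e^{p_jt}.
\end{equation}
The other poles lie inside the circle $p=-\gamma+\zeta$ with $|\zeta|=N+1$, on which $\Delta_j=-\gamma[\zeta^2+\kappa_j+O(\eta)]$. Up to $O(\eta)$, the three transforms there equal $0$, $1/(\zeta^2+\kappa_j)$ and $-1/[\zeta(\zeta^2+\kappa_j)]$, all of which integrate to zero around the circle. Each fast contribution thus has the form $xw(t)$, with $|w|\le C(t+\eta)e^{Ct}$ and $|\dot w|\le Ce^{Ct}$. Uniformly in $t\ge0$, it follows that
\begin{equation}\label{fast}
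xw=o(x+\eta^4e^{-\eta t}),\quad\frac{d(xw)}{dt}=o(\gamma x+\eta^5e^{-\eta t}).
\end{equation}
Indeed, $w=o(1)$ and $\dot w=O(1)$ for $t\le\sqrt\eta$, while both left-hand sides are $O(\gamma e^{-\gamma t/2})$ for $t\ge\sqrt\eta$.

Suppose first that $y=z\gamma\le1-\delta$. Then $z=O(\eta)$ and $\varrho=2^{-N}[\id+2zI_z+O(z^2)]$. This gives $T_j^\alpha=\nu_j[1+O(\eta)]$ and $\pi_j=z\nu_j[1+O(\eta)]$, with $\nu_j=\frac23j(j+1)2^{-N}\Tr\,\Pi_j$. Define
\begin{equation}
S=\frac{\eta^4}{2}\sum_j\nu_je^{p_jt},\quad m=x+S,\quad\ell=\gamma x+\frac{\eta S}2 .
\end{equation}
Since $S\ge c\eta^4e^{-\eta t}$, Eqs.~\eqref{slow} and \eqref{fast} give, uniformly in $t$ and $y$,
\begin{equation}
\begin{aligned}
m_\alpha&=m+o(m),&\dot m_\alpha&=-\ell+o(\ell),\\
\dot\mu&=-yS+o(m),\quad&\ddot\mu&=y\eta S/2+o(\ell),
\end{aligned}
\end{equation}
and $\mu=o(1)$. The map is therefore invertible, and $\Gamma_\parallel=(\ell/m)[1+o(1)]$. Because $m^2/\ell\le2\eta x+4\gamma S=o(1)$, we have $\dot\mu=o(\Gamma_\parallel)$, so the first of Eqs.~\eqref{CP} holds. The second holds for large $\gamma$ because
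\begin{equation}
\frac{2\Gamma_\perp}{\Gamma_\parallel}=\frac{2m}{\ell}\,\frac{m\ell+y^2\eta S^2/2}{m^2+y^2S^2}\,[1+o(1)]\ge\frac{2-o(1)}{1+y^2}>1.
\end{equation}

Suppose next that $y\ge1+\delta$, with any $z\le1$, and consider the time at which $x=\eta^5$. We have $\pi_j=O(z)$ and $\sum_j\pi_j=Nz/2$. The sums $T^\alpha=\sum_jT_j^\alpha$ satisfy $T^\perp\ge T^\parallel=N/2$. Up to factors $1+o(1)$, uniformly in $z$,
\begin{equation}
m_\alpha=\frac{\eta^4T^\alpha}{2},\quad\dot m_\alpha=-\eta^4,\quad\dot\mu=-\frac{\eta^4yT^\parallel}{2},
\end{equation}
while $\ddot\mu/\dot\mu=O(\eta)$. Thus $\Gamma_\parallel=2/T^\parallel+o(1)$ and
\begin{equation}
\Gamma_\perp=\frac{2T^\perp}{(T^\perp)^2+(yT^\parallel)^2}+o(1)\le\frac1{yT^\parallel}+o(1).
\end{equation}
The second of Eqs.~\eqref{CP} fails for large $\gamma$, which proves (IV).

\section*{Appendix: volume of accessible states}

Let $d=n=2$ and $\varrho=(\id+z\tau_3)/2$ with $z\ne0$. All the factors in Eq.~\eqref{dep} are then $3\times3$ matrices. With $x=e^{-\gamma t}$, expanding the determinant gives
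\begin{equation}\label{det}
\det M_t=a_0x^3+a_1\eta^3x^2+a_2\eta^6x+\eta^9\det(U_\eta V_\eta)\,e^{t\,\tr\Lambda}.
\end{equation}
The coefficients satisfy $|a_i|,|\dot a_i|\le Ce^{Ct}$. For $t\le1$ we have $(a_0,a_1,a_2)=(1,0,\beta_1)+O(t+\eta)$, where $\beta_1$ is the trace of the adjugate of $F_0$ and we used $\tr F_0=0$.

The range of $V$ is orthogonal to $\tau_3$, so $\det V=0$. We also have $\tr\Lambda_0=0$. We can therefore write
\begin{equation}
\det(U_\eta V_\eta)=\beta_2\eta+O(\eta^2),\quad\tr\Lambda=-\beta_3\eta+O(\eta^2).
\end{equation}
The three numbers $\beta_i$ depend continuously on $H$. For $H=\bm\sigma\cdot\bm\tau/4$, Eqs.~\eqref{exact} and \eqref{slow} with $N=1$ show that the slow part of $M_t$ is $\frac14(\eta^4-z\eta^3\,\bm e_z\times)e^{p_{1/2}t}$, to leading order in each term. Hence
\begin{equation}
\beta_1=z^2/16,\qquad\beta_2=z^2/64,\qquad\beta_3=3/2 .
\end{equation}
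All three remain positive in a neighborhood of this Hamiltonian.

Fix $H$ in that neighborhood and let $\gamma$ be large. The last term of Eq.~\eqref{det} has a time derivative below $-c\eta^{11}e^{-C\eta t}$. Using $2\eta^3x^2\le x^3+\eta^6x$, the derivative of the other three terms is
\begin{equation}
-\gamma\,(3x^3+\beta_1\eta^6x)\,[1+O(t+\eta)]
\end{equation}
for $t\le1$. It is thus negative up to a time $t_0>0$ independent of $\gamma$. For $t\ge t_0$ it is $O(\gamma e^{-\gamma t/2})$, so the last term dominates.

Consequently $\det M_t$ decreases at all times. It tends to zero, so it stays positive, and ${\cal N}_{LPP}=0$. Hence $\gamma^*_{LPP}<\infty$ throughout the neighborhood. By (I), $\gamma^*_{LFS}=\infty$ on an open dense subset of it, which proves (III).

\end{document}
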